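\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\textsf{#1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\BS}{\mathrm{BS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Boij--S\"oderberg cone for square matrices]
{The equivariant Boij--S\"oderberg cone for square matrices: \\ A proof by counting dimensions}
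\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ford, Levinson and Sam describing the cone of $\GL$-equivariant Betti tables of Cohen--Macaulay modules supported on the singular square matrices. Their construction of pure resolutions uses Eisenbud--Fl{\o}ystad--Weyman complexes, the Borel--Weil--Bott theorem and a spectral sequence. We show instead, by counting dimensions, that a general equivariant map of a suitable size is injective. The only facts needed about Schur functors are their irreducibility and the rule for adding one box.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equivariant Betti tables on square matrices}
Boij--S\"oderberg theory studies graded Betti tables through the convex cone that they span. For Cohen--Macaulay modules of a given codimension over a polynomial ring, this cone is generated by the tables of \newword{pure resolutions}, those with a single degree at each step \cite{BS, EFW, ES}.

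Ford, Levinson and Sam \cite{FLS} proposed a version for $\GL_k$-equivariant modules over the coordinate ring of $k \times n$ matrices, in which irreducible representations take the place of degrees. The case $n=k$ is the foundation of that theory: the pairing of Ford and Levinson \cite{FL} between Betti tables and cohomology tables on Grassmannians takes its values in a derived version of the cone $\BS_{k,k}$ for square matrices. Our purpose is to give a simpler proof of the description of this cone.

\begin{theorem}[{\cite[Theorem 1.2]{FLS}}] \label{thm:main}
The cone $\BS_{k,k}$ is cut out, among nonnegative tables satisfying the rank equation, by inequalities indexed by the antichains in the poset $\YY_\pm$ of dominant weights of $\GL_k$. It has one extremal ray for each pair $\lambda \subsetneq \mu$ in $\YY_\pm$, and no others. Each of these rays contains the table of a pure resolution.
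\end{theorem}

Theorem~\ref{thm:cone} gives the precise statement. The hard part is the existence of the pure resolutions. In \cite{FLS}, which contains the only proof we know of, one first treats pairs $\lambda \subsetneq \mu$ that differ by one box. For these, a complex from \cite{EFW} is spread over projective space and tensored with a homogeneous bundle, chosen so that Borel--Weil--Bott leaves just two terms in the hypercohomology spectral sequence. The resulting maps are then tensored with identities and composed.

We treat all pairs at once. A square matrix of polynomials is injective as soon as it is invertible at one point, so we evaluate at the identity matrix. The problem becomes one of linear algebra: given a nonzero invariant space $H$ of linear maps between two irreducible representations, find an invertible block matrix with blocks in $H$. Proposition~\ref{prop:blocks} does this by one dimension count.

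\subsection{Related work}
The arguments of Section~\ref{sec:cone}, including the use of Hall's theorem, are those of \cite{FLS}. We include them to make the proof complete.

Proposition~\ref{prop:blocks} belongs to the theory of quiver representations. It could be deduced from the uniqueness of Harder--Narasimhan filtrations, King's criterion \cite{King}, and the theorem that semi-invariants of quivers are spanned by determinants \cite{DW, DZ, SVdB}. Our dimension count is of the type used by Schofield \cite{Sch} and Crawley-Boevey \cite{CB}; Belmans et al.\ \cite{BDF} use such counts to find nonvanishing determinantal semi-invariants without invariant theory. The idea that irreducibility forces semistability is also familiar, and Ivanyos, Mittal and Qiao \cite{IMQ} apply it to matrix Lie algebras. We use none of these results. Our contribution is the reduction of Theorem~\ref{thm:main} to Proposition~\ref{prop:blocks}, together with a direct proof of the latter in which the translates of a single subspace do the work of the filtrations.

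\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:cone} describes the cone, granting that pure resolutions exist, and Section~\ref{sec:pure} proves that they do.

\section{Setup} \label{sec:setup}

Let $V$ be a complex vector space of dimension $k \geq 1$, and let $G = \GL(V)$. Representations of $G$ are assumed to be algebraic, and so are semisimple.

\subsection{Background}
Let $\YY_\pm$ be the set of integer sequences $\lambda = (\lambda_1 \geq \cdots \geq \lambda_k)$. We put $|\lambda| = \sum \lambda_i$, and write $\lambda \subseteq \mu$ when $\lambda_i \leq \mu_i$ for every $i$. The irreducible representations of $G$ are the \newword{Schur functors} $\SS_\lambda(V)$, for $\lambda \in \YY_\pm$. By \newword{Pieri's rule}, $\SS_\lambda(V) \otimes V$ is the direct sum of the $\SS_\mu(V)$ for which $\mu \in \YY_\pm$ arises by increasing one entry of $\lambda$ by $1$ (see \cite{Fulton}; negative entries are handled by twisting with the determinant). Iterating gives, for $d \geq 0$,
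\begin{equation} \label{eqn:pieri}
\SS_\mu(V) \text{ occurs in } \SS_\lambda(V) \otimes V^{\otimes d}
\iff \lambda \subseteq \mu \text{ and } |\mu| - |\lambda| = d.
\end{equation}
For the implication from right to left, increase at each step the first entry that is smaller than the corresponding entry of $\mu$.

\subsection{Equivariant modules and their tables}
Let $G$ act on $X = \End(V)$ by $g \cdot T = Tg^{-1}$. Let $R = \bigoplus_d R_d$ be the coordinate ring of $X$, so that $R_1 \cong V^{\oplus k}$, and let $\Delta \in R$ be the determinant, an irreducible polynomial. If $A$ and $B$ are finite-dimensional representations, an equivariant $R$-linear map $A \otimes R \to B \otimes R$ is the same as a polynomial map $f \colon X \to \Hom(A,B)$ such that
\begin{equation} \label{eqn:equivariance}
f(Tg^{-1}) = g\, f(T)\, g^{-1} \qquad \text{for all } T \in X,\ g \in G.
\end{equation}

A finitely generated equivariant $R$-module $M$ is graded by the action of the scalars in $G$, and by semisimplicity it has an equivariant minimal free resolution. Call $M$ \newword{admissible} if it is Cohen--Macaulay and $\sqrt{\ann M} = (\Delta)$. By the Auslander--Buchsbaum formula, a module with this support is Cohen--Macaulay exactly when its minimal resolution has length one:
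\begin{equation} \label{eqn:resolution}
0 \leftarrow M \leftarrow F_0 \leftarrow F_1 \leftarrow 0,
\qquad F_i = \bigoplus_\lambda \SS_\lambda(V)^{\oplus \beta_{i,\lambda}} \otimes R.
\end{equation}
The $\beta_{i,\lambda}$ form the \newword{Betti table} of $M$, and the numbers $\widetilde\beta_{i,\lambda} = \beta_{i,\lambda} \dim \SS_\lambda(V)$ form its \newword{rank Betti table}.

By a \newword{table} we mean a finitely supported family $b = (b_{i,\lambda})$ of rational numbers, indexed by $i \in \{0,1\}$ and $\lambda \in \YY_\pm$. The cones $\BS_{k,k}$ and $\widetilde{\BS}_{k,k}$ consist of the nonnegative rational combinations of the Betti tables, respectively the rank Betti tables, of admissible modules. They differ by a rescaling of the coordinates, so we work with $\widetilde{\BS}_{k,k}$.

\section{The cone of Betti tables} \label{sec:cone}

\subsection{Inequalities}
For a subset $S \subseteq \YY_\pm$, put
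\[
S_{\leq} = \{\lambda : \lambda \subseteq \sigma \text{ for some } \sigma \in S\}, \qquad
S_{<} = \{\lambda : \lambda \subsetneq \sigma \text{ for some } \sigma \in S\}.
\]
We consider the following conditions on a table $b$:
\begin{align}
\sum_\lambda b_{0,\lambda} &= \sum_\mu b_{1,\mu}, \label{eqn:rank} \\
\sum_{\lambda \in S_<} b_{0,\lambda} &\geq \sum_{\mu \in S_\leq} b_{1,\mu}. \label{ineq:antichain}
\end{align}
These are the \newword{rank equation} and the \newword{antichain inequality} for $S$. The name reflects the fact that a finite set $S$ gives the same inequality as its set of maximal elements, which is an antichain.

\begin{lemma} \label{lem:necessary}
The rank Betti table of an admissible module satisfies \eqref{eqn:rank}, and satisfies \eqref{ineq:antichain} for every $S \subseteq \YY_\pm$.
\end{lemma}

\begin{proof}
The module is torsion, so $F_0$ and $F_1$ in \eqref{eqn:resolution} have equal rank. Suppose the differential has a nonzero component $\SS_\mu(V) \otimes R \to \SS_\lambda(V) \otimes R$. By minimality, $\SS_\mu(V)$ occurs in $\SS_\lambda(V) \otimes R_d$ for some $d \geq 1$. Since $R_d$ is a quotient of a sum of copies of $V^{\otimes d}$, \eqref{eqn:pieri} gives $\lambda \subsetneq \mu$. The differential therefore embeds the part of $F_1$ indexed by $S_\leq$ in the part of $F_0$ indexed by $S_<$. Comparing ranks gives \eqref{ineq:antichain}.
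\end{proof}

\subsection{Pure tables and extremal rays}
For $\lambda \subsetneq \mu$, the \newword{pure table} $P(\lambda,\mu)$ has entry $1$ in positions $(0,\lambda)$ and $(1,\mu)$, and $0$ elsewhere. We use Hall's theorem \cite{Hall} in this form: a finite bipartite graph with equally many left and right vertices has a perfect matching, provided that every set $Y$ of right vertices has at least $|Y|$ neighbors.

\begin{lemma} \label{lem:hall}
Let $b$ be a table of nonnegative integers that satisfies \eqref{eqn:rank}, and satisfies \eqref{ineq:antichain} for every finite antichain. Then $b$ is a sum of pure tables.
\end{lemma}

\begin{proof}
Take $b_{0,\lambda}$ left vertices with label $\lambda$ and $b_{1,\mu}$ right vertices with label $\mu$, for all $\lambda$ and $\mu$, and join a left vertex $\lambda$ to a right vertex $\mu$ when $\lambda \subsetneq \mu$. The two sides have equal size by \eqref{eqn:rank}. If $Y$ is a set of right vertices and $S$ is its set of labels, then $Y$ has at most $\sum_{\mu \in S_\leq} b_{1,\mu}$ elements and exactly $\sum_{\lambda \in S_<} b_{0,\lambda}$ neighbors. So there is a perfect matching, and $b$ is the sum of the pure tables given by its edges.
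\end{proof}

We can now prove the precise form of Theorem~\ref{thm:main}, granting Theorem~\ref{thm:pure} below.

\begin{theorem} \label{thm:cone}
For a table $b$, the following are equivalent:
\begin{enumerate}
\item[(a)] $b \in \widetilde{\BS}_{k,k}$;
\item[(b)] $b$ is nonnegative and satisfies \eqref{eqn:rank}, and \eqref{ineq:antichain} for every $S \subseteq \YY_\pm$;
\item[(c)] $b$ is nonnegative and satisfies \eqref{eqn:rank}, and \eqref{ineq:antichain} for every finite antichain $S$;
\item[(d)] $b$ is a nonnegative rational combination of pure tables.
\end{enumerate}
The extremal rays of $\widetilde{\BS}_{k,k}$ are exactly the rays through the pure tables. Distinct nonempty finite antichains define distinct supporting hyperplanes.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:necessary} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Lemma~\ref{lem:hall} gives (c)$\Rightarrow$(d) after clearing denominators, and Theorem~\ref{thm:pure} gives (d)$\Rightarrow$(a).

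By (d), every extremal ray contains a pure table. Conversely, if $P(\lambda,\mu)$ is a sum of two tables in the cone, then both vanish outside positions $(0,\lambda)$ and $(1,\mu)$, so both are multiples of $P(\lambda,\mu)$ by \eqref{eqn:rank}. Finally, the inequality for a nonempty finite antichain $S$ is an equality at $P(\lambda,\sigma)$ whenever $\lambda \subsetneq \sigma \in S$, and its hyperplane determines $S_\leq$ and hence $S$.
\end{proof}

\section{Existence of pure resolutions} \label{sec:pure}

It remains to prove the following.

\begin{theorem} \label{thm:pure}
For all $\lambda \subsetneq \mu$ in $\YY_\pm$, there are integers $p,q \geq 1$ and an admissible module $M$ with minimal free resolution
\[
0 \leftarrow M \leftarrow \SS_\lambda(V)^{\oplus q} \otimes R \leftarrow \SS_\mu(V)^{\oplus p} \otimes R \leftarrow 0.
\]
In particular, the rank Betti table of $M$ is a positive multiple of $P(\lambda,\mu)$.
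\end{theorem}

We deduce this from a statement in linear algebra. For a subspace $H \subseteq \Hom(A,B)$, let $H^{q \times p}$ be the vector space of $q \times p$ matrices with entries in $H$, regarded as linear maps $A^p \to B^q$.

\begin{proposition} \label{prop:blocks}
Let $A$ and $B$ be finite-dimensional irreducible complex representations of a group $G$. Let $H \subseteq \Hom(A,B)$ be a nonzero subspace with $gHg^{-1} = H$ for all $g \in G$. Then $H^{q \times p}$ contains an isomorphism $A^p \to B^q$ for some $p,q \geq 1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Put $A = \SS_\mu(V)$, $B = \SS_\lambda(V)$ and $d = |\mu| - |\lambda| \geq 1$. By \eqref{eqn:pieri}, there is an equivariant embedding $\iota \colon A \to B \otimes V^{\otimes d}$. For each linear form $\xi$ on $V^{\otimes d}$, define
\[
f_\xi(T) = \big(1_B \otimes (\xi \circ T^{\otimes d})\big) \circ \iota \ \in \Hom(A,B).
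\]
This is homogeneous of degree $d$ in $T$, and it satisfies \eqref{eqn:equivariance} because $\iota$ is equivariant. Let $H$ be the space of all the values $f_\xi(1)$. It is nonzero because $\iota \neq 0$. It is invariant because $g f_\xi(1) g^{-1} = f_\xi(g^{-1}) = f_{\xi'}(1)$, where $\xi' = \xi \circ (g^{-1})^{\otimes d}$.

Proposition~\ref{prop:blocks} now provides a $q \times p$ matrix $f = (f_{\xi_{ij}})$, that is, an equivariant map $f \colon A^p \otimes R \to B^q \otimes R$, such that $f(1)$ is invertible. By \eqref{eqn:equivariance}, $f(T)$ is invertible for every invertible $T$. So $\det f$ is a homogeneous polynomial of positive degree that vanishes only where $\Delta$ does, and hence is a nonzero scalar times a positive power of $\Delta$. Thus $f$ is injective, and its cokernel $M$ has $\sqrt{\ann M} = (\Delta)$. Since $d \geq 1$, the map $f$ is a minimal resolution of $M$. It has length one, so $M$ is admissible.
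\end{proof}

\subsection{Proof of Proposition~\ref{prop:blocks}}
For a subspace $U \subseteq A$, let $HU \subseteq B$ be the span of the vectors $h(x)$ with $h \in H$ and $x \in U$. The plan is to take the subspace $U$ that $H$ expands the least, and to show that a general matrix of the right size maps $U^p$ onto $(HU)^q$. Being general, the matrix does the same for finitely many translates of $U$, and this forces it to be surjective.

\subsubsection{The dimension count}
The group plays no part in this step.

\begin{lemma} \label{lem:count}
Let $U \subseteq A$ have dimension $u$, and let $p,q \geq 1$. Suppose that
\begin{equation} \label{ineq:count}
q \dim HU' \geq sp + s(u-s)
\end{equation}
for every $s \geq 1$ and every $s$-dimensional subspace $U' \subseteq U$. Then the matrices that are injective on $U^p$ form a nonempty Zariski open subset of $\cH = H^{q \times p}$.
\end{lemma}

\begin{proof}
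Injectivity is an open condition. For $1 \leq s \leq u$, let $Y_s \subseteq \PP(U^p)$ be the locally closed set of lines $[v]$ such that the entries of $v = (v_1, \ldots, v_p)$ span an $s$-dimensional subspace $U'$. Choosing first $U'$ and then $[v] \in \PP((U')^p)$ shows that
\[
\dim Y_s \leq s(u-s) + sp - 1.
\]
Fix such a $v$. The linear map $\phi \mapsto \phi(v)$ sends $\cH$ onto $(HU')^q$, since the $q$ rows of $\phi$ can be chosen independently and $Hv_1 + \cdots + Hv_p = HU'$. So the equation $\phi(v) = 0$ has codimension $q \dim HU'$ in $\cH$, which exceeds $\dim Y_s$ by \eqref{ineq:count}. Therefore
\[
Z_s = \{([v],\phi) \in Y_s \times \cH : \phi(v) = 0\}
\]
has dimension less than $\dim \cH$. The projections of $Z_1, \ldots, Z_u$ cannot cover $\cH$, and any $\phi$ outside them is injective on $U^p$.
\end{proof}

\subsubsection{Completing the proof}
Among the nonzero subspaces of $A$ that minimize the ratio $\dim HU / \dim U$, choose $U$ of least dimension. Put
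\[
u = \dim U, \qquad w = \dim HU, \qquad p = u^2 w, \qquad q = u^3.
\]
The common kernel of the maps in $H$ is a proper subrepresentation of $A$, so it is zero and $w \geq 1$. Comparing $U$ with $A$ gives $p/q = w/u \leq \dim B / \dim A$, that is,
\begin{equation} \label{ineq:sizes}
\dim A^p \leq \dim B^q.
\end{equation}

We check \eqref{ineq:count}. For $U' = U$ it is the equality $qw = up$. If $U' \subsetneq U$ has dimension $s \geq 1$, then $(\dim HU')/s > w/u$ by the choice of $U$, so
\[
q \dim HU' - sp = u^2 (u \dim HU' - sw) \geq u^2 \geq s(u-s).
\]
By Lemma~\ref{lem:count}, the matrices that are injective on $U^p$ form a nonempty open set $\Omega \subseteq H^{q \times p}$. Each of them maps $U^p$ \emph{onto} $(HU)^q$, because $up = qw$.

For $g \in G$, conjugating every entry by $g$ is a linear automorphism of $H^{q \times p}$. Hence $g \Omega g^{-1}$ is again nonempty and open, and the image of each of its elements contains $(gHU)^q$. As $B$ is irreducible and $HU \neq 0$, we can write $B = g_1 HU + \cdots + g_m HU$ with $g_i \in G$. Finitely many nonempty Zariski open subsets of a vector space have a common point, so we may choose
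\[
\phi \in g_1 \Omega g_1^{-1} \cap \cdots \cap g_m \Omega g_m^{-1}.
\]
Then $\phi \colon A^p \to B^q$ is surjective, and by \eqref{ineq:sizes} it is an isomorphism. \qed

\subsection{The size of the resolutions}
The values of $p$ and $q$ above were chosen for convenience, and smaller ones often satisfy \eqref{ineq:count}.

\begin{example}
Let $k = 3$, $\lambda = (1,0,0)$ and $\mu = (1,1,0)$. Then $H$ consists of the contractions $\bigwedge^2 V \to V$. In suitable bases these are the skew-symmetric $3 \times 3$ matrices, the classical example of a space of singular matrices that has an invertible block matrix. In particular $p = q = 1$ is impossible. A subspace $U' \subseteq \bigwedge^2 V$ of dimension $1$, $2$, $3$ has $\dim HU' = 2$, $3$, $3$ respectively. So \eqref{ineq:count} holds, with equality in each case, for $U = \bigwedge^2 V$ and $p = q = 2$. We obtain a pure resolution
\[
0 \leftarrow M \leftarrow V^{\oplus 2} \otimes R \leftarrow \big({\textstyle\bigwedge^2} V\big)^{\oplus 2} \otimes R \leftarrow 0.
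\]
The construction in \cite{FLS} uses three copies of each representation.
\end{example}

\begin{remark}
Our maps are general, whereas those of \cite{FLS} are explicit and are also equivariant for the second copy of $\GL_k$ acting on $X$. That extra symmetry is not part of Theorem~\ref{thm:main}. Ford, Levinson and Sam conjecture that it can always be achieved with $p = \dim \SS_\lambda(V)$ and $q = \dim \SS_\mu(V)$ \cite[Conjecture 4.10]{FLS}, and our argument does not settle that question.
\end{remark}

\end{document}
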